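\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\symm{\mathfrak{S}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The range of bicyclic sieving]
{The exact range of bicyclic sieving for bimahonian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcelo, Reiner and Stanton showed that the bimahonian distributions
$W^\sigma(t,q)$ of a complex reflection group $W$ count fixed points for the
Galois twists of one action of $\ZZ/k\ZZ\times\ZZ/\ell\ZZ$, provided that
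$k$ and $\ell$ are regular numbers. For every irreducible $W$ we find all
pairs $(k,\ell)$ admitting such an action. Apart from a degenerate family,
the condition is that $k$ and $\ell$ each divide a degree and that
$\gcd(k,\ell)$ is regular. For irreducible real groups we also decide when
a single $W^\sigma(t,q)$ is a bicyclic sieving polynomial. This produces
further examples, with $\gcd(k,\ell)=4$, $8$ or $12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our three results (Theorems~\ref{main}, \ref{vanishing} and \ref{real})
concern how far the regularity hypothesis can be relaxed in the bicyclic
sieving theorem of Barcelo, Reiner and Stanton \cite{BRS}. We begin with
that theorem and the work surrounding it.

\subsection{Sieving at regular numbers}

Let $W\subset GL(V)$ be a nontrivial finite complex reflection group, with
degrees $d_1,\ldots,d_n$. The {\it fake degree} $f^\lambda(q)$ of an
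irreducible representation $\lambda$ is its graded multiplicity in the
coinvariant algebra. For an automorphism $\sigma$ of the field generated
by all roots of unity, the {\it bimahonian distribution} of \cite{BRS} is
$$
W^\sigma(t,q)=\sum_\lambda f^{\sigma(\lambda)}(t)f^{\overline\lambda}(q).
$$
It is written $W(t,q)$ when $\sigma$ is the identity and $\overline W(t,q)$
when $\sigma$ is complex conjugation. Setting either variable to $1$ gives
$W(q)=\prod_i[d_i]_q$ in the other, where $[d]_q=1+q+\cdots+q^{d-1}$. For
$W=\symm_n$ it is the joint distribution of major index and inversion
number.

An element of $W$ is {\it regular} \cite{Springer} if it has an eigenvector
lying on no reflecting hyperplane. The element then has the same order as
the eigenvalue, and such an order is a {\it regular number}. Divisors of
regular numbers are regular. Write $\mu_k$ for the group generated by
$\zeta_k=\exp(2\pi i/k)$.

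\begin{definition}
Call $(k,\ell)$ a {\it sieving pair} for $W$ if $\mu_k\times\mu_\ell$ has
an action on the set $W$ such that
\begin{equation}\label{sieve}
W^\sigma(\omega,\omega')=|\{w\in W:(\sigma(\omega),\omega')\cdot w=w\}|
\end{equation}
for all $\sigma$ and all $(\omega,\omega')\in\mu_k\times\mu_\ell$.
\end{definition}

In this language, \cite[Theorem 1.4]{BRS}, as proved in \cite[\S4]{BRS},
says that $(k,\ell)$ is a sieving pair when $k$ and $\ell$ are both regular.
One identifies $\mu_k,\mu_\ell$ with cyclic groups of regular elements by
means of their eigenvalues, and acts by $(c,c')\cdot w=cw(c')^{-1}$.

Oh and Rhoades \cite{OR} reproved this by orbit harmonics, under the same
hypothesis. In other directions, Rhoades \cite{Rhoades} obtained bicyclic
sieving for integer matrices, and Caselli \cite{Caselli} extended the
combinatorial formulas for $W^\sigma(t,q)$ to projective reflection groups.
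Beyond regular numbers, the closest result is Gordon's theorem
\cite{Gordon} that $\symm_n(\omega,\omega')=0$ for roots of unity of
different orders at most $n$; see also \cite{BMS,BSS} and \cite[\S5]{BRS}.

\subsection{All sieving pairs}

\begin{theorem}\label{main}
Let $W$ be an irreducible complex reflection group and let $k,\ell\geq1$.
Then $(k,\ell)$ is a sieving pair if and only if either
\begin{enumerate}
\item[(a)] each of $k,\ell$ divides a degree of $W$, and $\gcd(k,\ell)$ is
regular; or
\item[(b)] one of $k,\ell$ equals $1$, and the other divides every $d_i-1$.
\end{enumerate}
\end{theorem}

For instance, $(14,18)$ is a sieving pair for $E_8$, although neither
number is regular. Case (b) adds something only in ranks $1$ and $2$. The
proof relies on an extension of Gordon's theorem.

\begin{theorem}\label{vanishing}
Let $W$ be irreducible, and let $\omega,\omega'$ be roots of unity of
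different orders $e,e'$, each dividing a degree of $W$. If $\gcd(e,e')$ is
regular, or if $W$ is real, then $W^\sigma(\omega,\omega')=0$ for all
$\sigma$.
\end{theorem}

In particular, if $k,\ell$ are coprime and each divides a degree, then the
exponents in $W^\sigma(t,q)$ are equidistributed in
$\ZZ/k\ZZ\times\ZZ/\ell\ZZ$. The case $W=\symm_n$ was proved bijectively
in \cite{BSS}.

\subsection{One polynomial at a time}

One can ask for less than \eqref{sieve}. Fix $\sigma$, and say that
$W^\sigma(t,q)$ {\it sieves for $(k,\ell)$} if its restriction to
$\mu_k\times\mu_\ell$ is a permutation character. Existence questions of
this kind were studied for cyclic groups in \cite{AA,APRU}.

\begin{theorem}\label{real}
Let $W$ be an irreducible real reflection group and fix $\sigma$. Then
$W^\sigma(t,q)$ sieves for $(k,\ell)$ if and only if each of $k,\ell$
divides a degree and $g=\gcd(k,\ell)$ either is regular or appears in the
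following list, where $j\geq1$:
$$
g=4:\ A_{4j+1},\ B_{2j+1},\ D_{4j+2},\ E_7;\qquad
g=8:\ D_{8j-2},\ E_7;\qquad g=12:\ E_7 .
$$
\end{theorem}

Thus $\symm_n(t,q)$ sieves for $(k,\ell)$ exactly when $k,\ell\leq n$ and
either $n\equiv0,1\bmod g$, or $g=4$ and $n\equiv2\bmod4$.

The new actions are constructed orbit by orbit, rather than by
multiplication in $W$. We do not settle the problem of a single $\sigma$
for non-real groups; see Question~\ref{open}.

\section{Graded traces and maximal eigenspaces}

It will be useful to allow a {\it reflection coset} $Y=W\gamma$, where
$\gamma\in GL(V)$ has finite order and normalizes $W$. Choose basic
invariants $f_i$ with $\gamma f_i=\epsilon_if_i$. The graded trace of
$x\in Y$ on the coinvariant algebra is the polynomial
\begin{equation}\label{trace}
F_t(x)=\frac{\prod_i(1-\epsilon_it^{d_i})}{\det(1-tx^{-1})},
\end{equation}
and its average over $Y$ is $1$. Put
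$$
Y(t,q)=\frac1{|Y|}\sum_{x\in Y}F_t(x)F_q(x).
$$
Neither polynomial changes if the subspace fixed by $W$ is discarded. When
$Y=W$ one has $F_t=\sum_\lambda f^\lambda(t)\chi^\lambda$. Orthogonality of
characters then shows that the two meanings of $W(t,q)$ agree, and that for
roots of unity $\omega,\omega'$,
\begin{equation}\label{molien}
W^\sigma(\omega,\sigma(\omega'))
=\frac1{|W|}\sum_{x\in W}F_\omega(x)\,\sigma(F_{\omega'}(x)).
\end{equation}

For a root of unity $\zeta$, let $a(\zeta)$ be the number, and $z(\zeta)$
the product, of those $d_i$ with $\epsilon_i\zeta^{d_i}=1$. When $Y=W$ and
$\zeta$ has order $e$, write $z_e=z(\zeta)$. By \eqref{trace},
$F_\zeta(x)\neq0$ exactly when the $\zeta$-eigenspace of $x$ has the largest
possible dimension $a(\zeta)$. Call such an $x$, and its eigenspace,
{\it $\zeta$-maximal}. We need the following results of Springer
\cite[\S\S3,4,6]{Springer}, Steinberg, and Lehrer and Springer \cite{LS};
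see also \cite{LT}.
\begin{enumerate}
\item[(S1)] The $\zeta$-maximal eigenspaces form one $W$-orbit. Their union
contains all $\zeta$-eigenvectors of elements of $Y$, and is the common
zero set of the $f_i$ with $\epsilon_i\zeta^{d_i}\neq1$.
\item[(S2)] The pointwise stabilizer $L\subset W$ of a $\zeta$-maximal
eigenspace is a reflection group, of index $z(\zeta)$ in the setwise
stabilizer. The centralizer of a regular element of $W$ of order $e$ has
order $z_e$.
\end{enumerate}
Degrees and fields of definition of the irreducible groups are taken from
\cite{LT}. So are the regular numbers, which are the integers dividing as
many degrees as codegrees.

The next lemma is due to Gordon for $\symm_n$. In general it is a
character form of the induction theorem of Bonnaf\'e, Lehrer and Michel
\cite[\S4]{BLM}.

\begin{lemma}\label{local}
Let $w\in Y$ be $\zeta$-maximal, with $L$ as in {\rm(S2)}. Let $Y'=Lw$,
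with data $d_i',\epsilon_i'$ on $V$. Then
$Q(t)=\prod_i(1-\epsilon_it^{d_i})/(1-\epsilon_i't^{d_i'})$ is a
polynomial, and
$$
Y(t,\zeta)=Q(t)\,Y'(t,\zeta),\qquad Q(\zeta)=z(\zeta).
$$
\end{lemma}

\begin{proof}
On $Y'$ one has $F_t=Q(t)F'_t$, where $F'_t$ is the graded trace for $L$.
So $Q(t)$ is the average of $F_t$ over $Y'$, hence a polynomial. Sorted by
eigenspace, the $\zeta$-maximal elements of $Y$ form $|W|/(z(\zeta)|L|)$
disjoint conjugates of $Y'$. Therefore
$Y(t,\zeta)=z(\zeta)^{-1}Q(\zeta)Q(t)Y'(t,\zeta)$. Setting $t=0$ gives
$Q(\zeta)=z(\zeta)$.
\end{proof}

\section{Proof of Theorem~\ref{vanishing}}

We first describe maximal eigenspaces in $G(m,p,n)$, including
$\symm_n=G(1,1,n)$. Put $d=m/p$. The degrees are $m,2m,\ldots,(n-1)m,nd$.
The regular numbers are the divisors of $nd$, together with the divisors of
$(n-1)m$ when $d=1$. The {\it weight} of a cycle of a monomial matrix is
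the product of its nonzero entries.

\begin{lemma}\label{cycles}
Suppose that $\zeta^{nd}\neq1$. Let $s$ be the order of $\zeta^m$, and
write $n=as+r$ with $1\leq r\leq s$. Then $x\in G(m,p,n)$ is
$\zeta$-maximal if and only if it has $a$ cycles of length $s$ and weight
$\zeta^s$. In that case $L=G(m,p,r)$, acting on the other $r$ coordinates.
\end{lemma}

\begin{proof}
The list of degrees gives $a(\zeta)=a$. A cycle of length $j$ has the
eigenvalue $\zeta$, necessarily simple, exactly when its weight is
$\zeta^j$. This forces $s\mid j$. Such cycles cannot cover all $n$
coordinates, since $\zeta^n\notin\mu_d$. So if there are $a$ of them, each
has length $s$. A generic $\zeta$-eigenvector then has $r$ zero
coordinates, and the others have distinct nonzero $m^{th}$ powers. This
determines $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
By \eqref{molien}, it is enough to show that no $x\in W$ is both
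$\zeta$-maximal and $\zeta'$-maximal, for $\zeta,\zeta'$ of orders $e,e'$.
Suppose that $x$ is. Both eigenspaces are nonzero. If $e$ is regular, then
$x$ is regular of order $e$ by (S1). Then $e'\mid e$, so $e'$ is regular,
and symmetrically $e\mid e'$. Hence neither $e$ nor $e'$ is regular.

\smallskip\noindent
{\bf Case 1.} $W=G(m,p,n)$.

Apply Lemma~\ref{cycles} to $\zeta$ and to $\zeta'$, noting that
$a,a'\geq1$ and that $e$ is $s$ times the order of $\zeta^s$. A cycle
common to the two families would thus give $e=e'$. So the families are
disjoint, and
$$
a's'\leq r\leq s\leq as\leq r'\leq s'\leq a's' .
$$
It follows that $s=s'$ and $n=2s$, and that $x$ has just two cycles. Their
weights satisfy $(\zeta\zeta')^{sd}=1$. If $d=1$ this again gives $e=e'$,
and if $d=m$ then $\zeta^{nd}=1$, which is false. This disposes of the real
groups. If $d>1$ and $g=\gcd(e,e')$ is regular, then $g\mid nd$. The order
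of $\zeta^{nd}=(\zeta')^{-nd}$ then divides the coprime numbers $e/g$ and
$e'/g$, giving $\zeta^{nd}=1$ once more.

\smallskip\noindent
{\bf Case 2.} $W$ is exceptional.

The non-regular divisors of degrees that are minimal under divisibility
are as follows; the groups not shown have none.
$$
\begin{array}{c|c|c|c|c|c|c|c}
G_{13},G_{15}&G_{24},G_{26},G_{27},G_{33}&G_{32}&E_6&G_{29}&G_{34}&E_7&E_8\\
\hline
8&4&9&5&3,8&4,5,9&4,5&7,9
\end{array}
$$
In the first three columns $W$ is not real and $\gcd(e,e')$ cannot be
regular. In $E_6$ the only non-regular divisor of a degree is $5$.

For the other groups, let $K$ be the field of definition. The element $x$
has at least $a(\zeta)[K(\zeta):K]$ eigenvalues of order $e$. This number
is $4$ in $E_7$, where $e\in\{4,5,8,10,12\}$, and $6$ in $E_8$, where
$e\in\{7,9,14,18\}$. So there is no room for two different orders. In
$G_{34}$, of rank $6$ over $\QQ(\zeta_3)$, it is $3$ for $e=9,18$ and $4$
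for $e=4,5,8,10,12,15,24,30$. This leaves $\{e,e'\}=\{9,18\}$, whose gcd is
not regular.

In $G_{29}$, of rank $4$ over $\QQ(i)$, we may assume $e=8$ and
$e'\in\{3,6,12\}$. The eigenvalues of $x$ are then
$\zeta,-\zeta,u\zeta_3,u\zeta_3^2$ for some $u\in\mu_4$, so $\det x=\pm i$.
This is impossible, as $G_{29}$ is generated by involutions.
\end{proof}

\begin{example}
Some hypothesis on $\gcd(e,e')$ is needed. In $W=G(6,3,2)$ exactly two
elements are maximal for both $\zeta_3$ and $\zeta_6$, namely the diagonal
matrices with these two entries. They are conjugate, so
$W(\zeta_3,\zeta_6)\neq0$.
\end{example}

\section{Sieving pairs and proof of Theorem~\ref{main}}

We start with two facts about the degrees, always counted with multiplicity.

\begin{lemma}\label{divides}
If $k$ and $\ell$ each divide a degree, and $g=\gcd(k,\ell)$ divides at
least two degrees, then $k\ell\mid z_g$.
\end{lemma}

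\begin{proof}
Let $k\mid d_i$ and $\ell\mid d_j$. The claim is clear if $i\neq j$.
Otherwise $k\ell/g$ divides $d_i$, and $g$ divides another degree.
\end{proof}

\begin{lemma}\label{onevariable}
Let $W$ be irreducible. Suppose that $W(q)$ restricts to a permutation
character of $\mu_k$, and that $k$ divides no degree. Then $W$ has rank at
most $2$, and $k$ divides every $d_i-1$.
\end{lemma}

\begin{proof}
Since $W(\zeta_k)\neq0$, the group $\mu_k$ has a fixed point. Hence $W(q)$
has no zero in $\mu_k$, and $k$ is coprime to every $d_i$. Each
$[d_i]_{\zeta_k}$ is then a cyclotomic unit, so the positive integer
$W(\zeta_k)$ equals $1$. If $r_i\in\{1,\ldots,k-1\}$ is the residue of
$d_i$, this reads
$$
\prod_i\exp\Big(\frac{\pi\sqrt{-1}\,(r_i-1)}k\Big)
\frac{\sin(\pi r_i/k)}{\sin(\pi/k)}=1 .
$$
Each quotient of sines is at least $1$. So $d_i\equiv\pm1\bmod k$ for all
$i$, and $2k$ divides $\sum_i(r_i-1)$. In rank at most $2$ this sum is less
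than $2k$, so all $r_i=1$.

In rank at least $3$, the order of $W$ is divisible by $3$, so $k\neq3$.
Unless $W=G_{24}$, either $2$ is a degree or there are two degrees of the
form $\delta,2\delta$. Both possibilities force $k=3$. The degrees
$4,6,14$ of $G_{24}$ force $k=5$, but then $\sum_i(r_i-1)=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $g=\gcd(k,\ell)$ and $G=\mu_k\times\mu_\ell$. Since
$W^\sigma(q,t)=W^{\sigma^{-1}}(t,q)$, the notion of a sieving pair is
symmetric in $k$ and $\ell$. It also passes to divisors.

\smallskip\noindent
{\it Sufficiency.} In case (b), say with $\ell=1$, one has
$|W|\equiv1\bmod k$ and $W(\omega)=1$ for $1\neq\omega\in\mu_k$. One fixed
point together with free orbits gives the action.

Consider case (a). If $g$ divides only one degree, then $k$ and $\ell$
divide that degree and no other. They are then regular by (S1), and
\cite{BRS} applies. Otherwise $k\ell\mid z_g$. Take a regular element $c$
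of order $g$, and use it on both sides to obtain the action of
$\mu_g\times\mu_g$ on $W$ from \cite{BRS}. For a subgroup
$H\subset\mu_g\times\mu_g$, let $n_H$ count the points with stabilizer $H$.
The centralizer of $c$ permutes these points freely by left
multiplication, so $k\ell\mid n_H$.

Let $X$ be the $G$-set having $n_H|H|/(k\ell)$ orbits isomorphic to $G/H$,
for each $H$. It has $n_H$ points with stabilizer $H$. So $|X|=|W|$, and
$X$ satisfies \eqref{sieve} on $\mu_g\times\mu_g$. Any other element
$(\omega,\omega')$ of $G$ has no fixed point in $X$. The orders of its two
coordinates are different, and their gcd divides $g$. Thus
$W^\sigma(\omega,\omega')=0$ by Theorem~\ref{vanishing}, as required.

\smallskip\noindent
{\it Necessity.} Let $(k,\ell)$ be a sieving pair. We first show that $g$
is regular. With $\zeta=\zeta_g$, both $W(\zeta,\zeta)$ and
$\overline W(\zeta,\overline\zeta)$ count the fixed points of
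$(\zeta,\zeta)$. By \eqref{molien},
$$
\sum_{x\in W}F_\zeta(x)^2=\sum_{x\in W}|F_\zeta(x)|^2,
$$
so every $F_\zeta(x)$ is real. On the other hand, \eqref{trace} gives
$F_t(x)=t^N\det(x)F_{1/t}(x^{-1})$, where $N=\sum_i(d_i-1)$. Hence
$F_\zeta(x)=\zeta^N\det(x)\overline{F_\zeta(x)}$, and all $\zeta$-maximal
elements have determinant $\zeta^{-N}$. As in Lehrer and Michel \cite{LM},
this implies regularity. Indeed, if a reflection $\rho$ fixed the
eigenspace of a $\zeta$-maximal $x$ pointwise, then $x\rho$ would be
$\zeta$-maximal with a different determinant.

If (a) fails, we may therefore assume that $k$ divides no degree. By
Lemma~\ref{onevariable}, $W$ has rank at most $2$ and $k$ divides every
$d_i-1$. It remains to rule out $\ell>1$, and for this we may take $k$ and
$\ell$ to be primes. They are distinct, because $g$ divides a degree.

Since $W(\zeta_k)=1$, the group $\mu_k$ has a unique fixed point, which
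$\mu_\ell$ must also fix. Thus $W(\zeta_\ell)\neq0$, so $\ell$ divides no
degree, and Lemma~\ref{onevariable} gives $k\ell\mid d_i-1$ for all $i$.
Moreover $G$ is cyclic with a unique fixed point, so
\begin{equation}\label{one}
W^\sigma(t,q)=1\quad\text{for all $\sigma$, when $t,q$ have orders $k,\ell$.}
\end{equation}
We show that \eqref{one} is false.

\smallskip\noindent
{\bf Rank 1.} Here $W=\mu_m$, and $W^\sigma(t,q)=\sum t^iq^j$, summed over
$0\leq i,j<m$ with $i+\kappa j\equiv0\bmod m$, where
$\sigma(\zeta_m)=\zeta_m^\kappa$. Choose $\kappa\equiv-k/\ell\bmod m$. The
pairs $(i,j)$ are the residues of $(kb,\ell b)$ for $0\leq b<m$. As $t^m=t$
and $q^m=q$, the corresponding term is
$t^{-\lfloor y/\ell\rfloor}q^{-\lfloor y/k\rfloor}$, where
$y=\lfloor k\ell b/m\rfloor$. For $0<b<m$, each $y\in\{0,\ldots,k\ell-1\}$
occurs $(m-1)/(k\ell)$ times.

Take $\eta=\zeta_{k\ell}$, $t=\eta^\ell$ and $q=\eta^{-k}$. The term
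becomes $\eta^{(y\bmod\ell)-(y\bmod k)}$, and the Chinese remainder theorem
gives
$$
W^\sigma(t,q)=1+\frac{m-1}{k\ell}\,[\ell]_\eta\,[k]_{\eta^{-1}}\neq1 .
$$

\smallskip\noindent
{\bf Rank 2.} In an exceptional group of rank $2$ each $d_i-1$ is prime.
So $W=G(m,p,2)$, with $d=m/p$ and $m\equiv2d\equiv1\bmod k\ell$. In
particular $k\ell$ is odd and $p\equiv2\bmod k\ell$. Put $\alpha=t^d$ and
$\beta=q^d$, so that $\alpha^2=t$ and $\beta^2=q$.

The value $\overline W(t,q)$ is the average of $F_t(x^{-1})F_q(x)$. The
average over the antidiagonal matrices is
$$
\frac1d\sum_{u\in\mu_d}\frac{(1-t)^2(1-q)^2}{(1-t^2u)(1-q^2u^{-1})}
=(1-t)(1-q)[d]_{t^2q^2}=\frac{(1-t)(1-q)}{1+tq}.
$$
For $u\in\mu_m$ one has $(1-t)/(1-tu)=[m]_{tu}$. Hence the average over the
diagonal matrices is $\sum_{c=0}^{p-1}Z_c^2$, where
$$
Z_c=\sum_{j=0}^{m-1}t^{(j+cd)\bmod m}q^j
=\frac{(1-q)\alpha^c+q(1-t)\beta^{-c}}{1-tq}.
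$$
Since $\alpha^2,\beta^{-2},\alpha/\beta$ are nontrivial elements of
$\mu_{k\ell}$, any $k\ell$ consecutive terms $Z_c^2$ sum to zero. What
remains is $Z_0^2+Z_1^2=1+(\alpha+\beta)^2/(1+\alpha\beta)^2$. The mean of
the two averages is
$$
\overline W(t,q)
=1+\frac{\alpha\beta(1-t)(1-q)}{(1+tq)(1+\alpha\beta)^2}\neq1 .
$$
This contradicts \eqref{one} and completes the proof.
\end{proof}

\section{Weyl groups: the sporadic cases}\label{sporadic}

We turn to Theorem~\ref{real}. Call the values of $g$ listed there
{\it sporadic}, and call a number {\it good} if it is regular or sporadic.

A real group has $2$ among its degrees. So by Lemma~\ref{onevariable},
sieving requires each of $k,\ell$ to divide a degree, and we assume this
from now on. If $g$ is regular, Theorem~\ref{main} supplies the action.
This settles $I_2(m),H_3,H_4,F_4$, in which all degrees are regular.

The remaining groups are defined over $\QQ$, so $\sigma$ plays no role. Let
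$Y_e$ be the coset $Lw$ that Lemma~\ref{local} attaches to $W$ and
$\zeta_e$. Both $Q(t)$ and $Y_e(t,q)$ have integer coefficients, so
\begin{equation}\label{factor}
W(\zeta,\zeta')=z_e\,Y_e(\zeta,\zeta')
\quad\text{whenever $\zeta,\zeta'$ both have order $e$.}
\end{equation}
For regular $e$ one has $Y_e(t,q)=1$. For non-regular $e$ and
$W=\symm_n,B_n,D_n$, Lemma~\ref{cycles} gives $Y_e=\symm_r,B_r,D_r^\pm$
respectively. Here $D_r^+=D_r$ and $D_r^-=B_r\setminus D_r$, and the sign
is $\zeta_e^{as}$.

In type $E$ we read $Y_e$ from the centralizers of Sylow $\Phi_e$-tori
tabulated in \cite{BMM}. For $E_7$ and $e=4,8,12$, the group $L$ has type
$A_1^3$, and $w$ permutes its factors trivially, by a transposition, and by
a $3$-cycle, respectively. For $(W,e)=(E_6,5),(E_7,5),(E_8,7),(E_8,9)$ one
has $Y_e=\symm_2,\symm_3,\symm_2,\symm_3$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{real}]
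Let $g$ be sporadic. The description above gives $Y_4(t,q)=(1+tq)^b$, with
$b=1,1,2,3$ in types $A,B,D,E_7$. It also gives $Y_8(t,q)=1+t^2q^2$ in
type $D$, while in $E_7$,
$$
Y_8(t,q)=(1+tq)(1+t^2q^2),\qquad Y_{12}(t,q)=1+t^3q^3 .
$$
For the cyclic subgroups $H$ of $G=\mu_k\times\mu_\ell$, define $n_H$ by
requiring $\sum_{K\supseteq H}n_K$ to be the value of $W(t,q)$ at the
generators of $H$. If each $n_H$ is a nonnegative multiple of $k\ell/|H|$,
then taking $n_H|H|/(k\ell)$ copies of each $G/H$ gives the action. By
Theorem~\ref{vanishing}, $n_H=0$ unless $H$ is generated by a pair of equal
orders.

Suppose that $g=4$. By \eqref{factor}, only the subgroups generated by
$(1,1)$, $(-1,-1)$ and $(i,-i)$ contribute, with $n_H$ equal to
$$
|W|-z_2,\qquad z_2-2^bz_4,\qquad 2^bz_4 .
$$
These are nonnegative, since at least $b$ degrees are $2$ modulo $4$. If
$g=8$, there are in addition two subgroups of order $8$ with $n_H=2z_8$ in
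type $D$, and one with $n_H=4z_8$ in $E_7$. They all contain $(i,-i)$, so
the third number becomes $2^bz_4-4z_8\geq0$.

All these numbers are multiples of $z_g$. So Lemma~\ref{divides} finishes
the proof unless $g$ divides only one degree. That happens in five cases,
including the one with $g=12$. In each of them $k=\ell=g$, and
\eqref{factor} gives these values of $n_H$:
$$
\begin{array}{c|ccccccc}
(W,g)&|H|=1&2&3&4&6&8&12\\ \hline
(A_5,4)&672&40&&8\\
(B_3,4)&0&40&&8\\
(D_6,8)&0&22912&&96&&16\\
(E_7,8)&0&2902272&&736&&32\\
(E_7,12)&0&2899728&0&720&1272&&24
\end{array}
$$
In the last row, $H$ runs over the subgroups of the groups generated by
$(\zeta_{12},\zeta_{12}^{7})$ and by $(\zeta_{12},\zeta_{12}^{11})$. Every
entry is a multiple of $g^2/|H|$.
\end{proof}

\section{Hook lengths and the end of the proof of Theorem~\ref{real}}

Most of the remaining cases will fail because some value of $W(t,q)$
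differs from a Galois conjugate. The comparison rests on the formula
$$
|f^\lambda(\xi)|=\prod_{j=1}^r|1-\xi^j|\Big/\prod_h|1-\xi^h|
\qquad(|\xi|=1),
$$
where $h$ runs over the hook lengths of the partition $\lambda$ of $r$
\cite[\S7.21]{Stanley}. Put
$$
P_r(\xi)=\symm_r(\xi,\overline\xi)=\sum_{\lambda\vdash r}|f^\lambda(\xi)|^2 .
$$

\begin{lemma}\label{hooks}
Let $\lambda\vdash r$ and $1\leq x\leq y\leq r$. If $y=r$, or
$x+y\geq r+2$, or $x>r/2$, then at most $y-x+1$ cells of $\lambda$ have
hook length in $[x,y]$.
\end{lemma}

\begin{proof}
A hook length exceeding $r/2$ occurs at most once, since $f^\lambda(q)$ is
a polynomial. For the other cases, let $\nu$ be the subdiagram of cells
with hook length at least $x$, assumed nonempty. The hook of a corner of
$\nu$ has at least $x-1$ cells outside $\nu$. So $|\nu|\leq r-x+1$, which
settles $y=r$.

Suppose that $x+y\geq r+2$. If $\nu$ is a single row or column, its cells
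have distinct hook lengths. If $\nu$ has two corners, their hooks share at
most one cell, so at least $2x-3$ cells lie outside $\nu$. Otherwise $\nu$
is a rectangle with at least two rows and two columns. The arm and leg of
its corner, the arm moved up one step, and the leg moved left one step then
provide at least $2x-2$ cells outside $\nu$. In the last two cases
$|\nu|\leq r-2x+3\leq y-x+1$.
\end{proof}

\begin{corollary}\label{compare}
Assume one of the following:
\begin{enumerate}
\item[(a)] $s$ is odd, $\xi=\zeta_s$, $\xi'=\xi^2$, and $r\leq s-2$;
\item[(b)] $s$ is odd, $\xi=\zeta_s^2$, $\xi'=\xi^2$, and $r\leq(s-5)/2$;
\item[(c)] $s\geq8$ is a power of $2$, $\xi=\zeta_s$, $\xi'=\xi^3$, and
$r\leq s/2+1$.
\end{enumerate}
Then $|f^\lambda(\xi')|\leq|f^\lambda(\xi)|$ for all $\lambda\vdash r$, and
$|\qbin{r-1}{j}_{\xi'}|\leq|\qbin{r-1}{j}_{\xi}|$ for all $j$. If $r\geq3$,
then $P_r(\xi')<P_r(\xi)$.
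\end{corollary}

\begin{proof}
Put $\gamma(j)=|1-(\xi')^j|/|1-\xi^j|$. The ratio of the two fake degrees
has absolute value $\prod_{j\leq r}\gamma(j)/\prod_h\gamma(h)$. This is at
most $1$ provided that every sublevel set $I=\{j\leq r:\gamma(j)\leq C\}$
contains at most $|I|$ hook lengths, counted with multiplicity.

In (a), $\gamma(j)=2|\cos(\pi j/s)|$, and $I=[x,y]\cap[1,r]$ with $x+y=s$.
In (b), $\gamma(j)=2|\cos(2\pi j/s)|$, and the same holds with
$x+y\geq(s-1)/2$. In (c), $\gamma(j)=|1+2\cos(2\pi j/s)|$ decreases to $1$
on $[1,s/4]$ and is at most $1$ on $[s/4,3s/4]$. So either $I=[x,r]$, or
all elements of $I$ are at least $s/4+1>r/2$. Lemma~\ref{hooks} applies in
each case.

Up to powers of $q$, the Gaussian coefficients in the statement are the
fake degrees of hook shapes. Finally, $\lambda=(r-1,1)$ gives the ratio
$\gamma(r-1)/\gamma(1)$, which is less than $1$ for $r\geq3$.
\end{proof}

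Types $B$ and $D$ can be expressed through type $A$. The fake degrees of
$B_r$ are
$f^{\lambda,\mu}(t)=t^j\qbin rj_{t^2}f^\lambda(t^2)f^\mu(t^2)$ with
$j=|\mu|$; see \cite{Stembridge}. The linear character with kernel $D_r$
interchanges $\lambda$ and $\mu$. By \eqref{trace}, the graded trace for
$D_r^\pm$ is that for $B_r$ divided by $1\pm t^r$. Orthogonality of
characters therefore gives
\begin{equation}\label{BD}
Y(t,q)=C\sum_{j=0}^rb_j(t)\,b_j(q)\,\symm_j(t^2,q^2)\,\symm_{r-j}(t^2,q^2).
\end{equation}
Here $C=1$ and $b_j(t)=t^j\qbin rj_{t^2}$ for $Y=B_r$. For $Y=D_r^\pm$ one
has $C=\frac12$ and
\begin{equation}\label{bj}
b_j(t)=\frac{t^j\pm t^{r-j}}{1\pm t^r}\qbin rj_{t^2}
=t^j\qbin{r-1}{j}_{t^2}\pm t^{r-j}\qbin{r-1}{j-1}_{t^2}.
\end{equation}
In particular,
\begin{equation}\label{norm}
Y(\zeta,\overline\zeta)
=C\sum_{j=0}^r|b_j(\zeta)|^2P_j(\zeta^2)P_{r-j}(\zeta^2),
\qquad b_0=1 .
\end{equation}

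\begin{proof}[Proof of necessity in Theorem~\ref{real}]
Suppose that $W(t,q)$ sieves for $(k,\ell)$ and that $g$ is not good.
Choose a divisor $e$ of $g$ that is not good but whose proper divisors are,
and put $Y=Y_e$. By \eqref{factor},
\begin{equation}\label{rational}
Y(\zeta,\zeta')\in\QQ_{\geq0}\quad\text{for all $\zeta,\zeta'$ of order $e$.}
\end{equation}
We list the possible pairs $(e,Y)$ and refute \eqref{rational} for each.

\smallskip\noindent
{\bf Step 1.} {\it The list.}
The regular numbers are the divisors of $n$ or $n-1$ for $\symm_n$, of $2n$
for $B_n$, and of $n$ or $2n-2$ for $D_n$. In these types, two regular
numbers with gcd greater than $2$ have a regular lcm.

From now on $p$ denotes an odd prime. Suppose that $e=2^jo$, with $j\geq1$
and $o>1$ odd. If $o$ were composite and $p\mid o$, then $o$ and $2^jp$
would be regular, hence so would $e$. Thus $o=p$. If $j\geq3$, then $4p$
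and $4$ are regular. Then $W$ has no sporadic numbers, so $2^j$ is regular,
and again so is $e$. Therefore $e$ is odd, or $2p$, or $4p$, or a power of
$2$. Lemma~\ref{cycles} and the goodness of the proper divisors leave these
possibilities:
$$
\begin{array}{c|l}
e&Y\\ \hline
p&\symm_r,\ D_r^+\ \ (2\leq r<p);\quad B_r\ \ (1\leq r<p)\\
\text{odd composite}&\symm_r,\ D_r^+\ \ (3\leq r\leq e-2);\quad
 B_r\ \ (3\leq r\leq e-3)\\
2p&\symm_p,\ \symm_{p+1},\ D_p^+\\
4p&\symm_{2p},\ B_p,\ D_{2p}^+,\ D_{p+1}^\pm\\
2^j\geq8&\symm_{e/2},\ \symm_{e/2+1},\ B_{e/4},\ D_{e/4+1}^\pm,\ D_{e/2}^+\\
4&\symm_3\\
8\ \ (4\text{ sporadic})&\symm_2,\ \symm_6,\ B_1,\ B_3,\ D_2^+\\
16\ \ (8\text{ sporadic})&D_6^\pm
\end{array}
$$
In the second row, $r$ is $0$ or $1$ modulo each proper divisor of $e$. In
type $E$ the possibilities are $(E_6,5),(E_7,5),(E_8,7),(E_8,9)$, and by
Section~\ref{sporadic} they fall in the first two rows.

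\smallskip\noindent
{\bf Step 2.} {\it Congruences for $e=p,2p,4p$.}
Let $\beta=1,-1,i$ respectively, and put $R(x)=Y(\beta x,\beta)$. Write
$\partial^jR$ for the value of $(x\,d/dx)^jR$ at $x=1$.

By \eqref{rational} and Galois conjugation over $\QQ(\beta)$, each Laurent
polynomial $Y(\beta x,\beta x^{\pm1})$ takes a single integer value on the
primitive $p^{th}$ roots of unity. It is therefore constant modulo
$[p]_x$, hence modulo $(p,(x-1)^{p-1})$. Differentiate, using both signs
and the symmetry of $Y(t,q)$. This gives, in $\ZZ[\beta]$,
\begin{equation}\label{cong}
\partial R\equiv0\bmod p,\qquad\text{and}\qquad
\partial^2R\equiv0\bmod p\ \text{ if }p\geq5 .
\end{equation}

If $e=p$, then $R$ is the mahonian distribution of $L$. So
$2\,\partial R$ is $|L|$ times the number of reflections, which is
$\binom r2$, $r(r-1)$ or $r^2$. This is prime to $p$, contradicting
\eqref{cong}.

Next let $e=4p$, and let $Y$ be $\symm_{2p}$, or $B_p$, or $D_r^\pm$ with
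$\pm i^r=-1$. Apply Lemma~\ref{local} to $Y$ and $\zeta=i$. The coset $Y'$
is $\symm_2$, $B_1$ or $D_2^+$, so $R(x)=Q(ix)(1-x)^b$ with $b=1,1,2$. The
number $Q(i)$ is a product of multiples of $4$ smaller than $4p$, so it is
prime to $p$. This contradicts \eqref{cong}, except in type $D$ with $p=3$.

The other cosets are $\symm_p,\symm_{p+1},D_p^+$ with $\beta=-1$, and
$D_{p+1}^\pm$ with $\beta=i$ and $\pm i^{p+1}=1$. Each contains an element
with a regular $\beta$-eigenvector and all eigenvalues $\pm\beta$. One can
take a product of $\lfloor r/2\rfloor$ disjoint transpositions in
$\symm_r$, the matrix $\mathrm{diag}(-1,\ldots,-1,1)$ in $D_p^+$, and a
product of $(p+1)/2$ disjoint $2$-cycles of weight $-1$ in $D_{p+1}^\pm$.
Let $d_j,\epsilon_j$ be the data of $Y$, and put
$u_j=\epsilon_j\beta^{d_j}=\pm1$. Lemma~\ref{local} gives
$$
R(x)=\prod_j\frac{1-u_jx^{d_j}}{1-u_jx},\qquad
12\,\partial^2\log R=\sum_j(2-u_j)(d_j^2-1),
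$$
and $R(1)=\prod_{u_j=1}d_j$ is prime to $p$. For $p\geq5$, the squares of
the even numbers below $p$ sum to $0$ modulo $p$, as do those of the odd
numbers. The displayed sum is therefore $-1,-1,-2,-1$ modulo $p$ in the
four cases. This contradicts \eqref{cong}. The cases left over, all with
$p=3$, appear in Step 5.

\smallskip\noindent
{\bf Step 3.} {\it Comparison of conjugates.}
Let $e$ be odd and composite, or a power of $2$. As in Lemma~\ref{cycles},
$s=e/2$ in types $B,D$ with $e$ even, and $s=e$ otherwise.

Parts (a) and (c) of Corollary~\ref{compare} show that
$Y(\zeta,\overline\zeta)$ is irrational for the symmetric groups in the
second and fifth rows. Applied to all sizes up to $r+1$ and combined with
\eqref{norm}, they do the same for the groups $B_r$ in these rows, except
$B_2$ with $e=8$.

In type $D$ the same argument works if some $\zeta$ of order $e$ has
$\zeta^2=\xi$ and makes the two terms on the right of \eqref{bj} have equal
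arguments. Indeed, the triangle inequality then bounds $|b_j|$ at the
conjugate of $\zeta$ by $|b_j(\zeta)|$. For $t=\exp(i\phi)$ with
$0<\phi<\pi/(r-1)$, both terms, without the sign $\pm$, are nonnegative
multiples of $t^{j(r-j)}$. Replacing $t$ by $-t$ multiplies their ratio by
$(-1)^r$. So we may use
\begin{enumerate}
\item[$\bullet$] part (a) with $\zeta=-\zeta_{2e}$, if $e$ is odd and $r$
is even;
\item[$\bullet$] part (b) with $\zeta=\zeta_e$, if $e$ is odd and
$r\leq(e-5)/2$;
\item[$\bullet$] part (c) with $\zeta=\pm\zeta_e$, if $Y=D_{e/4+1}^\pm$ and
$e=2^j\geq16$.
\end{enumerate}

For odd $e$ there remains $D_r^+$ with $r$ odd and $r\geq(e-3)/2$. Put
$u=(e-r)/2$, $\zeta=-\zeta_{2e}$ and $\xi=\zeta^2=\zeta_e$. By part (a) and
the symmetry $b_j=b_{r-j}$, it suffices to show that
$\rho_j=|b_j(\zeta^2)/b_j(\zeta)|\leq1$ for $1\leq j<r/2$. For odd $y<e$
one has $|1+\zeta^y|=|1-\xi^y|/|1-\xi^{(e-y)/2}|$, and likewise for the
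conjugates of $\zeta$. With $c(y)=|\cos(\pi y/e)|$, the first expression in
\eqref{bj} thus gives
$$
\rho_j=\frac{c(r-1)\cdots c(r-j+1)\cdot c(u)\,c(r-2j)}
{c(1)\cdots c(j)\cdot c(u+j)} .
$$
Now $c(y)$ is a decreasing function of $\|y\|=\min(y,e-y)$. So it is enough
to match each argument in the denominator with an argument in the numerator
whose $\|\cdot\|$ is at least as large.

Assume $e/2<r\leq e-4$, so that $2\leq u\leq r-3$ and $u+j\leq r-1$. Note
that $\|r-y\|=\min(r-y,2u+y)$. If $j=1$, match $1$ with $u$, and $u+1$ with
$r-2$. If $j\geq2$, match $1$ with $r-2j$, match $2$ with $u$, and match
$u+j$ with $r-\max(1,j-u)$. The unused arguments $r-y$ satisfy
$\|r-y\|\geq y+2$, so they can be matched with $3,\ldots,j$.

Otherwise $r$ is $(e-3)/2$, $(e-1)/2$ or $e-2$. Since $r$ is $0$ or $1$
modulo the largest proper divisor of $e$, that divisor is $3$ or $5$. This
leaves $(e,r)=(9,3),(25,11),(9,7)$. In the first case $D_3^+\cong\symm_4$,
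and part (a) applies. In the second, the formula gives $\rho_j<3/4$ for
$j=1,\ldots,5$. In the third, $\rho_1,\rho_2<1$ and
$\rho_3=c(1)/c(2)<1.23$. However,
$$
P_4(\exp(i\phi))=10+8\cos\phi+6\cos2\phi
$$
gives $P_4(\zeta_9^2)<0.34\,P_4(\zeta_9)$, so the terms $j=3,4$ of
\eqref{norm} decrease as well.

\smallskip\noindent
{\bf Step 4.} {\it $Y=D_s^+$, where $e=2s$ and $s\geq16$ is a power of $2$.}
Let $\zeta$ have order $e$ and put $\xi=\zeta^2$. The coefficients
$\qbin{s-1}{j}_\xi$ have absolute value $1$. So $|b_j(\zeta)|^2=4$ for
$0<j<s$, first for $\zeta=\zeta_e$ and then for its conjugates. Also
$P_s(\xi)=s$.

Put $\theta_j=|1-\xi^j|^{-2}$ and $S(\xi)=\sum_{0<j<s}\theta_j/j$. For
$j<s$, formula \eqref{trace} gives $P_j(\xi)=H_j/(\theta_1\cdots\theta_j)$,
where $H_j$ is the coefficient of $x^j$ in
$\exp(\sum_{0<y<s}\theta_yx^y/y)$. Since $\prod_{0<y<s}(1-\xi^y)=s$,
equation \eqref{norm} becomes
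$$
\frac{Y(\zeta,\overline\zeta)-s}{8s^2}
=\sum_{0<j<s}\frac{|1-\xi^j|^2}4\,H_jH_{s-j}.
$$
The right side is at most $\exp(2S(\xi))$. For $\xi=\zeta_s$, its middle
term alone is at least $M^2$, where $M=|1-\zeta_s|^{-s}/(s/2)!$. So it
suffices to find one $\xi$ of order $s$ with $S(\xi)<\log M$.

For $s=16$ one has $S(\zeta_{16}^3)<3.9$ and $\log M>4.4$. Let $s\geq32$.
The identity $\sum_{1\neq\omega\in\mu_N}|1-\omega|^{-2}=(N^2-1)/12$ shows
that each $\theta_j$ has mean at most $s/8$ over the $\xi$ of order $s$.
Hence some $\xi$ has $S(\xi)\leq\frac s8(1+\log s)$. From
$(s/2)!\leq(s/4)^{s/2}$ we get $\log M\geq\frac s2\log(s/\pi^2)$, which is
larger.

\smallskip\noindent
{\bf Step 5.} {\it Small cases.}
The hook formula and \eqref{BD} give the following values, with
$\zeta=\zeta_e$. Each violates \eqref{rational}.
$$
\begin{array}{c|c|c|c||c|c|c|c}
e&Y&\zeta'&Y(\zeta,\zeta')&e&Y&\zeta'&Y(\zeta,\zeta')\\ \hline
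4&\symm_3&\zeta&-2i&8&B_3&\zeta&-2-2i\\
6&\symm_3,\symm_4,D_3^+&\zeta&-1&8&D_3^\pm&\zeta^{-1}&10\pm4\sqrt2\\
8&\symm_2,B_1&\zeta&1+i&8&D_4^+&-\zeta^{-1}&-4\\
8&D_2^+&\zeta&2i&12&D_4^\pm&-\zeta&-2\\
8&B_2&\zeta&-2&12&D_6^+&-\zeta^{-1}&-12
\end{array}
$$
Only $\symm_6$ with $e=8$, and $D_6^\pm,D_8^+$ with $e=16$, are left. The
values $P_j(\zeta_8)$ for $j=0,\ldots,8$ are
$$
1,\ \ 1,\ \ 2,\ \ 4+\sqrt2,\ \ 10+4\sqrt2,\ \ 22+12\sqrt2,\ \
36+20\sqrt2,\ \ 32+10\sqrt2,\ \ 8 .
$$
This disposes of $\symm_6$. The numbers $|\qbin5j_{\zeta_8}|$ for $j=0,1,2$
are $1$, $1+\sqrt2$, $2+\sqrt2$, and $|\qbin7j_{\zeta_8}|=1$. So in the
three cases of type $D$, \eqref{bj} shows that every $|b_j(\zeta_{16})|$
lies in $\NN+\NN\sqrt2$ and that $b_1(\zeta_{16})\neq0$. The coefficient of
$\sqrt2$ in \eqref{norm} is therefore positive, contradicting
\eqref{rational}.
\end{proof}

For non-real groups, sieving by a single polynomial depends on $\sigma$.

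\begin{example}
Let $W=G(3,1,3)$, of order $162$, and let $k=\ell=2$. Here $L=\mu_3$ and
$z_2=6$. Summing over $(-1)$-maximal elements as in Lemma~\ref{local} gives
$\overline W(-1,-1)=18$ and $W(-1,-1)=-6$. Thus $\overline W(t,q)$ sieves
for $(2,2)$, with $36$ free orbits and $9$ orbits of size two, while
$W(t,q)$ does not.
\end{example}

\begin{question}\label{open}
For a non-real irreducible $W$ and a fixed $\sigma$, for which $(k,\ell)$
beyond those of Theorem~\ref{main} does $W^\sigma(t,q)$ sieve?
\end{question}

\end{document}
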